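\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,times,hyperref}

\newcommand{\1}{\mathbf{1}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{DE}[theorem]{Definition}

\title{Arc-connected flips and submodular flows by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abdi, Cornu\'ejols, and Zambelli gave a condition under which a digraph can be made $k$-arc-connected by reversing a set of arcs that is also a submodular flow for a prescribed crossing submodular function. Their proof rests on the box-total dual integrality of the intersection of two base systems over crossing families.

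We give a short proof from first principles. It uses no linear programming duality, no total unimodularity, and no laminar or cross-free families. Two observations take their place. First, the integer combinations of the all-ones vector and the incidence vectors of a crossing family are closed under coordinatewise multiplication. Second, if $w_1+w_2$ is integral, then it equals $\floor{w_1}+\ceil{w_2}$. With duality added, the same rounding proves the second main theorem of these authors, on the total dual integrality of the intersection of two submodular flow systems.\\

\noindent{\bf Keywords:} graph orientation, $k$-arc-connected flip, crossing family, submodular flows, rounding, total dual integrality
\end{abstract}

\section{Introduction}\label{sec:intro}

Many problems in Graph Orientation come down to rounding: a fractional solution is easy to write down, and the work lies in making it integral. The standard example is Nash-Williams' weak orientation theorem, by which every $2k$-edge-connected graph has a $k$-arc-connected orientation~\cite{NW60} (see also~\cite{Frank80}). Here a fractional solution gives each edge weight $\frac12$ in both directions. Abdi, Cornu\'ejols, and Zambelli~\cite{ACZ} showed that the rounding can be made to respect a further system of submodular constraints. This note gives an elementary proof of their theorem.

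Throughout, $D=(V,A)$ is a finite digraph. We write $\delta^+(U)$ for the set of arcs leaving $U\subseteq V$, and $\delta^-(U)$ for the set of arcs entering it. For $J\subseteq A$ put $d_J^\pm(U):=|J\cap\delta^\pm(U)|$. The incidence vector of $U$ is $\chi^U$, and $x(U):=\sum_{v\in U}x_v$. The \emph{net outflow} of $y\in\R^A$ is the vector $\partial y\in\R^V$ that satisfies
\[
\partial y(U)=y(\delta^+(U))-y(\delta^-(U))\qquad\forall U\subseteq V.
\]
Floors and ceilings of vectors are taken coordinatewise.

\begin{DE}
A set $J\subseteq A$ is a \emph{$k$-arc-connected flip} if, once the arcs of $J$ are reversed, at least $k$ arcs leave every nonempty $U\subsetneq V$. In symbols, $d_J^+(U)-d_J^-(U)\le d_A^+(U)-k$ for all such $U$.
\end{DE}

Two sets $U,W\subseteq V$ \emph{cross} if $U\cap W\ne\emptyset$ and $U\cup W\ne V$. A \emph{crossing family} is a family $\cC\subseteq 2^V$ that contains the intersection and the union of any two members that cross. A function $f$ on $\cC$ is \emph{crossing submodular} if $f(U\cap W)+f(U\cup W)\le f(U)+f(W)$ for every such pair. We set $f(U):=+\infty$ for $U\notin\cC$. The inequalities $\partial y(U)\le f(U)$, $U\in\cC$, form a \emph{submodular flow system}.

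\paragraph{Main result I.} Our principal aim is to prove the following.

\begin{theorem}[\cite{ACZ}]\label{thm:flip}
Let $\tau,k$ be positive integers, and let $f:\cC\to\Z$ be crossing submodular on a crossing family $\cC\subseteq 2^V$. Assume that
\begin{align}
d_A^+(U)+\left(\tfrac{\tau}{k}-1\right)d_A^-(U)&\ge\tau &&\text{for all nonempty } U\subsetneq V,\label{eq:hyp-1}\\
\tfrac{k}{\tau}\left(d_A^+(U)-d_A^-(U)\right)&\le f(U)&&\text{for all } U\in\cC.\label{eq:hyp-2}
\end{align}
Then some $k$-arc-connected flip $J$ of $D$ satisfies $d_J^+(U)-d_J^-(U)\le f(U)$ for all $U\in\cC$.
\end{theorem}

The case $\tau=2k$ contains the weak orientation theorem. The case $k=1$ yields a theorem of Abdi, Cornu\'ejols, and Zlatin~\cite{ACZl} on Woodall's conjecture. See~\cite{ACZ} for these and other applications.

\paragraph{Main result II.} In~\cite{ACZ}, Theorem~\ref{thm:flip} is deduced from a more general result, which we also prove in full. Recall that a linear system is \emph{totally dual integral (TDI)} if, for every integral objective with a finite maximum, the dual program has an integral optimal solution. A polyhedron is \emph{integral} if each of its nonempty faces has an integral point.

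\begin{theorem}[\cite{ACZ}]\label{thm:two}
For $i=1,2$, let $f_i:\cC_i\to\Z$ be crossing submodular on a crossing family $\cC_i\subseteq 2^V$. Assume that $\min_i f_i(U)\le0$ for every nonempty $U\subsetneq V$ that no arc enters or leaves. Let $P\subseteq\R^A$ be the set of solutions to
\begin{equation}\label{eq:system}
\partial y(U)\le f_i(U)\qquad\forall U\in\cC_i,\ i=1,2.
\end{equation}
\begin{enumerate}[a.]
\item The system \eqref{eq:system} is TDI, and $P$ is integral.
\item Suppose $\ell\in(\Z\cup\{-\infty\})^A$ and $u\in(\Z\cup\{+\infty\})^A$ satisfy $\ell\le u$ and
\begin{equation}\label{eq:cut}
\min_i f_i(U)\le u(\delta^+(U))-\ell(\delta^-(U))\qquad\text{for all nonempty }U\subsetneq V.
\end{equation}
Then each nonempty face of $P$ has an integral point $y^\star$ with $\ell\le y^\star\le u$.
\end{enumerate}
\end{theorem}

\paragraph{Earlier work.} The proof in~\cite{ACZ} has two steps: choose an integral vector $b\in\Z^V$ that obeys both sets of constraints, and then realize $b$ as a net outflow. We keep this plan. The second step is the transshipment theorem of Gale and Hoffman~\cite{Gale57,Hoffman60}, and we include its classical augmenting path proof.

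The difficulty is in the first step. For it, \cite{ACZ} quotes the theorem that the system $x(V)=0$, $x(U)\le f_i(U)$ $(U\in\cC_i,\ i=1,2)$ is box-TDI~\cite[Theorem~49.8]{Schrijver03}. This extends Edmonds' polymatroid intersection theorem~\cite{Edmonds70} to crossing families. One standard route to it reduces crossing submodular functions to fully submodular ones~\cite{Frank82,Fujishige84}, uncrosses an optimal dual solution, and invokes the total unimodularity of two laminar families. Another represents cross-free families by network matrices~\cite{EG77,Schrijver84}. Our contribution is to replace all of this by the two short arguments of \S\ref{sec:rounding}. The only outside fact needed for Theorem~\ref{thm:flip} is that a nonempty polytope has a vertex, at which the tight constraints have full rank.

We are not aware of an earlier appearance of this proof, but its parts have close relatives. The partition and the partial order induced by tight sets are standard tools~\cite{BCT85,Fujishige05}. Splitting a weight vector between two systems goes back to Frank~\cite{Frank81}, and rounding a potential coordinatewise is a familiar device in network flows and discrete convex analysis~\cite{Murota03}. Danilov and Koshevoy~\cite{DK04} explain polymatroid intersection through sums of subgroups of $\Z^V$. Lastly, the decomposition in the proof of Lemma~\ref{lem:cone}, which we need only for total dual integrality, is the one underlying~\cite{Frank82,Fujishige84}.

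\paragraph{Outline of the paper.} The rounding step is carried out in \S\ref{sec:rounding}, and the proof of Theorem~\ref{thm:flip} is completed in \S\ref{sec:flip}. Theorem~\ref{thm:two} is proved in \S\ref{sec:two}. We close with three remarks in \S\ref{sec:conclusion}.

\section{Rounding in the intersection of two base systems}\label{sec:rounding}

For a family $\cT\subseteq 2^V$, let $\Lambda(\cT)$ be the set of integer combinations of $\1$ and the vectors $\chi^U$, $U\in\cT$.

\begin{lemma}\label{lem:ring}
If $\cT$ is a crossing family and $w$ is in the real span of $\Lambda(\cT)$, then $\floor{w},\ceil{w}\in\Lambda(\cT)$.
\end{lemma}
\begin{proof}
For $U,W\in\cT$, the coordinatewise product $\chi^U\chi^W=\chi^{U\cap W}$ is $\0$ if $U\cap W=\emptyset$, is $\chi^U+\chi^W-\1$ if $U\cup W=V$, and is the incidence vector of a member of $\cT$ otherwise. So $\Lambda(\cT)$ is closed under products. In particular, for each $v\in V$ it contains
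\[
\prod_{U\in\cT:\,v\in U}\chi^U\prod_{U\in\cT:\,v\notin U}(\1-\chi^U).
\]
This is the incidence vector of the \emph{atom} of $v$, the set of elements lying in exactly the same members of $\cT$ as $v$. The atoms partition $V$, and $w$ is constant on each of them. Hence $\floor{w}$ and $\ceil{w}$ are integer combinations of incidence vectors of atoms.
\end{proof}

\begin{lemma}\label{lem:round}
For $i=1,2$, let $f_i:\cC_i\to\Z$ be crossing submodular on a crossing family $\cC_i\subseteq 2^V$. Suppose $x\in\R^V$ satisfies
\begin{equation}\label{eq:base}
x(V)=0,\qquad x(U)\le f_i(U)\quad\forall U\in\cC_i,\ i=1,2.
\end{equation}
Then \eqref{eq:base} has an integral solution $b$ such that $\floor{x}\le b\le\ceil{x}$ and every constraint tight at $x$ is tight at $b$.
\end{lemma}
\begin{proof}
The real vectors with these properties form a polytope containing $x$. Let $b$ be a vertex of it; we show that $b$ is integral. Let $\cT_i$ consist of the sets $U\in\cC_i$ with $b(U)=f_i(U)$, together with the singletons $\{v\}$ with $b_v\in\Z$. If two sets $U,W$ of the first kind cross, then
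\[
f_i(U)+f_i(W)=b(U\cap W)+b(U\cup W)\le f_i(U\cap W)+f_i(U\cup W)\le f_i(U)+f_i(W),
\]
so $U\cap W$ and $U\cup W$ are of the first kind too. A singleton is contained in every set that it meets. Thus $\cT_i$ is a crossing family. Note also that $g^\top b\in\Z$ for all $g\in\Lambda(\cT_i)$, since this holds for the generators.

Fix $v\in V$. The coefficient vectors of the constraints tight at the vertex $b$ span $\R^V$. So $\chi^{\{v\}}=w_1+w_2$ for some $w_i$ in the real span of $\Lambda(\cT_i)$, $i=1,2$. As this sum is integral, we also have
\[
\chi^{\{v\}}=\floor{w_1}+\ceil{w_2}.
\]
By Lemma~\ref{lem:ring}, $b_v=\floor{w_1}^\top b+\ceil{w_2}^\top b$ is a sum of two integers.
\end{proof}

\section{Transshipments, and proof of Theorem~\ref{thm:flip}}\label{sec:flip}

It remains to realize $b$ as a net outflow. For Theorem~\ref{thm:flip} we need only the case $\ell=\0$, $u=\1$ of the next lemma, in which the proof amounts to reversing a path.

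\begin{lemma}[\cite{Gale57,Hoffman60}]\label{lem:path}
Let $\ell\in(\Z\cup\{-\infty\})^A$ and $u\in(\Z\cup\{+\infty\})^A$ with $\ell\le u$. Suppose $b\in\Z^V$ satisfies $b(V)=0$ and $b(U)\le u(\delta^+(U))-\ell(\delta^-(U))$ for all nonempty $U\subsetneq V$. Then $b=\partial y$ for some $y\in\Z^A$ with $\ell\le y\le u$.
\end{lemma}
\begin{proof}
Choose an integral $y$ with $\ell\le y\le u$ that minimizes $\|\partial y-b\|_1$. If $\partial y\ne b$, then $(\partial y)_s<b_s$ for some $s\in V$, as both vectors sum to $0$. Let $U$ be the set of vertices reachable from $s$, where an arc $a$ may be traversed forwards if $y_a<u_a$ and backwards if $y_a>\ell_a$. Then $y=u$ on $\delta^+(U)$ and $y=\ell$ on $\delta^-(U)$, so $\partial y(U)\ge b(U)$; this holds also if $U=V$. Hence $(\partial y)_t>b_t$ for some $t\in U$. Along such a path from $s$ to $t$, add $1$ to $y$ on the forward arcs and subtract $1$ on the backward arcs. This preserves the bounds and lowers $\|\partial y-b\|_1$ by $2$, a contradiction.
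\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
Let $f_1:=f$, and let $f_2(U):=d_A^+(U)-k$ on the crossing family of all nonempty $U\subsetneq V$. Then $f_2$ is crossing submodular, because each arc contributes at least as much to $d_A^+(U)+d_A^+(W)$ as to $d_A^+(U\cap W)+d_A^+(U\cup W)$.

Put $x:=\frac{k}{\tau}\,\partial\1$, so that $x(U)=\frac{k}{\tau}(d_A^+(U)-d_A^-(U))$. Then $x(V)=0$, and \eqref{eq:hyp-2} says that $x(U)\le f_1(U)$. Multiplying \eqref{eq:hyp-1} for $V\setminus U$ by $\frac{k}{\tau}$ gives $x(U)\le f_2(U)$. By Lemma~\ref{lem:round} there is $b\in\Z^V$ with $b(V)=0$ and
\[
b(U)\le f(U)\quad\forall U\in\cC,\qquad\quad b(U)\le d_A^+(U)-k\quad\text{for all nonempty }U\subsetneq V.
\]
By the second set of inequalities, Lemma~\ref{lem:path} applies with $\ell=\0$ and $u=\1$. It gives $J\subseteq A$ such that $d_J^+(U)-d_J^-(U)=b(U)$ for all $U\subseteq V$. The displayed inequalities are now exactly the two properties required of $J$.
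\end{proof}

\section{Two submodular flow systems, and proof of Theorem~\ref{thm:two}}\label{sec:two}

Part (b) follows at once from what we have proved. For part (a) we round a dual solution, and this calls for a version of Lemma~\ref{lem:ring} that keeps coefficients nonnegative.

\begin{lemma}\label{lem:cone}
Let $\cT$ be a crossing family with $V\in\cT$, and let $w$ be a nonnegative real combination of the vectors $\chi^U$, $U\in\cT$. Then each of $\floor{w}$ and $\ceil{w}$ is a nonnegative integer combination of these vectors plus an integer multiple of $\1$.
\end{lemma}
\begin{proof}
Let $g$ be $\floor{w}$ or $\ceil{w}$. It is the sum of the incidence vectors of its level sets $\{v:g_v\ge t\}$, $t=1,2,\ldots$, so it suffices to express $\chi^X$ in the required form for one such set $X$. Call a nonempty intersection of members of $\cT$ a \emph{meet}.

If $p\in X$ and $q\notin X$, then $w_p>w_q$, so some member of $\cT$ contains $p$ but not $q$. Hence the intersection of all members containing $p$ lies in $X$, and $X$ is a union of meets. If two meets $\bigcap_jU_j$ and $\bigcap_hW_h$ share an element, then their union $\bigcap_{j,h}(U_j\cup W_h)$ is a meet, since $U_j$ and $W_h$ either cross or have union $V$. Therefore the maximal meets contained in $X$ partition $X$.

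Write such a meet as $Y=U_1\cap\cdots\cap U_m$ with $U_j\in\cT$ and $m\ge1$ minimum. No two of the $U_j$ cross, or we could replace them by their intersection. As $Y\neq\emptyset$, their complements are pairwise disjoint, and so $\chi^Y=\sum_j\chi^{U_j}-(m-1)\1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
{\bf (b)} Let $F$ be a nonempty face of $P$, and pick $y\in F$. Apply Lemma~\ref{lem:round} to $x=\partial y$ to obtain $b$. Since $b(U)\le\min_if_i(U)$, condition \eqref{eq:cut} and Lemma~\ref{lem:path} give an integral $y^\star$ with $\ell\le y^\star\le u$ and $\partial y^\star=b$. Then $y^\star\in P$, and every constraint of \eqref{eq:system} tight at $y$ is tight at $y^\star$. So $y^\star\in F$.

{\bf (a)} For $\ell=-\infty$ and $u=+\infty$, condition \eqref{eq:cut} is the assumption of the theorem. Thus $P$ is integral by (b).

To prove that \eqref{eq:system} is TDI, let $c\in\Z^A$, and let $y$ maximize $c^\top y$ over $P$. For $w\in\R^V$, define $\nabla w\in\R^A$ by $(\nabla w)_a:=w_p-w_q$ for each arc $a=(p,q)$. The constraint for $U$ in \eqref{eq:system} has coefficient vector $\nabla\chi^U$, and $\nabla\1=\0$. By LP duality and complementary slackness, the optimal dual solutions are precisely the ways of writing $c$ as a nonnegative combination of the coefficient vectors of the constraints tight at $y$.

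Let $\cT_i:=\{U\in\cC_i:\partial y(U)=f_i(U)\}\cup\{V\}$. This is a crossing family, by the computation in the proof of Lemma~\ref{lem:round}. Any optimal dual solution gives
\[
c=\nabla(w_1+w_2),
\]
where $w_i$ is a nonnegative combination of the vectors $\chi^U$, $U\in\cT_i$.

We may assume that $w_1+w_2$ is integral. Indeed, let $K$ be the vertex set of a component of the underlying undirected graph. Either $K=V$, or $0=\partial y(K)\le\min_if_i(K)\le0$. In both cases $K\in\cT_i$ for some $i$. As $c$ is integral, the entries of $w_1+w_2$ on $K$ all have the same fractional part. Adding a suitable nonnegative multiple of $\chi^K$ to $w_i$ makes them integers, and it does not change $\nabla w_i$.

Now $w_1+w_2=\floor{w_1}+\ceil{w_2}$, so $c=\nabla\floor{w_1}+\nabla\ceil{w_2}$. Expand $\floor{w_1}$ over $\cT_1$ and $\ceil{w_2}$ over $\cT_2$ by Lemma~\ref{lem:cone}. The multiples of $\1$ vanish under $\nabla$, and what remains expresses $c$ as a nonnegative integer combination of the coefficient vectors of constraints tight at $y$. This is an integral optimal dual solution.
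\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The identity $w_1+w_2=\floor{w_1}+\ceil{w_2}$ is the one place where it matters that there are only two systems, and Lemma~\ref{lem:round} fails for three. For example, on $V=\{1,2,3,4\}$ the equations $x(V)=0$, $x_1+x_2=1$, $x_1+x_3=0$, $x_1+x_4=0$ have the unique solution $(\frac12,\frac12,-\frac12,-\frac12)$. Given the first equation, each of the other three is imposed by a crossing family of the form $\{U,V\setminus U\}$.

The bounds $\floor{x}\le b\le\ceil{x}$ show that the flip $J$ found in \S\ref{sec:flip} is balanced at every vertex $v$: the number $d_J^+(v)-d_J^-(v)$ differs from $\frac{k}{\tau}(d_A^+(v)-d_A^-(v))$ by less than $1$. For $\tau=2k$, the in-degree and out-degree of each vertex therefore differ by at most $1$ after the flip. This is the near-Eulerian sharpening discussed in~\cite{ACZ}.

Finally, Abdi, Dalirrooyfard, and Neuwohner~\cite{ADN} use the same two steps to find strong orientations of a connected graph for a crossing family. Lemmas~\ref{lem:round} and~\ref{lem:path} supply both steps, so their proof also becomes self-contained.

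\end{document}
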